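# The control problem with fuel constraint for arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the control problem with fuel constraint and costs of order $p$ for all $p>1$, in an arbitrary filtration, and without integrability assumptions on the coefficients. The known feedback solution is valid for all running and terminal costs if and only if the impact coefficient $\eta$ satisfies $\int_0^T\eta_t^{-1/(p-1)}dt<\infty$ almost surely. Without this condition even the formula for the value can fail. We find the correction, which yields the value and a necessary and sufficient condition for the existence of a minimizer in all cases. For $p\ge2$ the value is always a log-Laplace functional of a superprocess, whose linear functionals we construct for arbitrary branching rates.

## 1. Introduction

Dawson–Watanabe superprocesses provide solutions of semilinear equations with infinite terminal value. Schied (2013) showed that they also solve a control problem with a terminal constraint, namely the minimization of

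$$
E\Big[\int_0^T|\dot x(t)|^p\eta_t\,dt+\int_{[0,T]}|x(t)|^p\,A(dt)\Big]\tag{1.1}
$$

over adapted, absolutely continuous $x$ with $x(0)=x_0$ and $x(T)=0$. In his setting $\eta_t=\eta(Z_t)$ for a Markov process $Z$ started at $z$, and $A$ is an additive functional of $Z$. Put $\beta=1/(p-1)$. His main result, Theorem 2.7, identifies the minimal cost as $|x_0|^pv_\infty(0,z)$ and the unique minimizer as $x^*$, where

$$
v_\infty(r,z)=-\log\mathbb E_{r,\delta_z}\big[e^{-J_A}1_{\{X_T=0\}}\big],\qquad
x^*(t)=x_0\exp\Big(-\int_0^t\frac{v_\infty(s,Z_s)^\beta}{\eta(Z_s)^\beta}\,ds\Big).\tag{1.2}
$$

Here $X$ is a superprocess with motion $Z$, and $J_A$ is the linear functional of $X$ associated with $A$. The theorem requires $p\ge2$, the bounds

$$
c^{-1}\eta(z)\le E_{r,z}[\eta(Z_t)]\le c\,\eta(z),\qquad 0\le r\le t\le T,\tag{1.3}
$$

uniform convergence of $E_{t,z}[\eta(Z_T)]$ to $\eta(z)$ as $t\uparrow T$, and two moment conditions on $A$.

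Later work used the backward stochastic differential equations with singular terminal value of Popier (2006). Ankirchner, Jeanblanc and Kruse (2014) treated all $p>1$ in a Brownian filtration, for $A(dt)=\gamma_t\,dt$. They assume that $E\int_0^T(\eta_t^2+\eta_t^{-\beta}+(T-t)^p\gamma_t)\,dt<\infty$ and that $\gamma$ is square integrable away from $T$. Kruse and Popier (2016) allowed quasi-left-continuous filtrations and terminal penalties with values in $[0,\infty]$. For a fixed horizon they assume that $E\int_0^T(\eta_t+(T-t)^p\gamma_t)^\ell dt<\infty$ for some $\ell>1$ and that $E\int_0^T\eta_t^{-\beta}dt<\infty$. They remark that the last condition can be weakened to pathwise integrability.

The purpose of this paper is to solve the problem for all $p>1$, all positive $\eta$ and all $A$. If $\int_0^T\eta_t^{-\beta}dt<\infty$ a.s., the feedback solution needs no other hypothesis, and this condition is sharp (Theorem 2.2). In general the formula for the value is false (Example 2.5), and Theorem 2.3 gives the correct one. The superprocess representation extends to all coefficients when $p\ge2$ and is impossible when $p<2$ (Theorem 2.6).

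### 1.1. The control problem and the branching clock

Suppose that the cost of holding the position $x\ge0$ at time $t$ is $x^pY_t$. Minimizing $\eta_t\xi^p-px^{p-1}Y_t\xi$ over the speed $\xi$ gives $\xi=x(Y_t/\eta_t)^\beta$. Dynamic programming then suggests that

$$
dY_t=\frac1\beta Y_t^{1+\beta}\,dK_t-A(dt)+dN_t,\qquad K_t:=\int_0^t\eta_s^{-\beta}ds,\tag{1.4}
$$

for a martingale $N$. This is the log-Laplace equation of a superprocess that branches according to the clock $K$.

The difficulty is to show that the feedback strategy reaches zero at finite cost. Schied obtains this from sharp bounds on the blow-up of $v_\infty$. We use no such bounds. If the penalized problems have bounded values, then Hölder's inequality controls the increments of their minimizers by those of $K$. This shows that their monotone limit is continuous, and Fatou's lemma shows that it is optimal.

When $K$ becomes infinite, the superprocess dies and trading becomes almost free. If $K$ reaches infinity continuously, a position can indeed be closed at arbitrarily small cost. If $K$ jumps to infinity, the same is true with probability close to one, but the exceptional event may carry infinite expected cost. Penalization does not detect this event, which is why a correction is needed.

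### 1.2. Financial background

In optimal liquidation, $x$ is a position in an asset, $\eta$ measures temporary price impact, and $A$ measures risk; see Almgren (2012). The assumptions listed above all imply that selling at constant speed has finite cost. An investor who reacts to liquidity can do much better. Example 2.9 shows that in a diffusion model no growth or moment condition on the coefficients is needed.

The problem has also been extended in directions that we do not treat. These include dark pools (Kruse and Popier, 2016), tracking of a random target (Bank and Voß, 2018), and several assets (Ackermann, Kruse, Petrov and Popier, 2026). The last paper takes $p=2$ and assumes that $\eta$ is bounded away from zero and has third moments.

### 1.3. Plan of the paper

Section 2 contains the setup, the results and two examples. Section 3 studies the log-Laplace equation, first for bounded data and then in the monotone limit. The main results are proved in Section 4.

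## 2. Setup and main results

### 2.1. Assumptions and preliminaries

#### 2.1.1. Strategies and costs

Fix $T>0$ and $p\in(1,\infty)$, and put $\beta=1/(p-1)$ and $q=1+\beta=p/(p-1)$. Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},P)$ satisfy the usual conditions. Let $\eta$ be any progressively measurable process with values in $(0,\infty]$. We use the convention $0\cdot\infty=0$.

A nonnegative random measure $B$ on $[0,T]$ is called *bounded* if $B[0,\cdot]$ is adapted and $B[0,T]$ is bounded by a constant. A *cost measure* is a countable sum of bounded measures. Examples are:

- $\gamma_t\,dt$, for a progressive process $\gamma$ with values in $[0,\infty]$;
- the measure generated by an adapted, right-continuous, increasing process;
- $\xi\delta_\tau$, for a stopping time $\tau\le T$ and an $\mathcal F_\tau$-measurable $\xi\in[0,\infty]$.

By homogeneity we take $x_0=1$. A *strategy* is an adapted process $x$ with absolutely continuous paths and $x(0)=1$. It is *monotone* if it is nonincreasing and nonnegative. For a cost measure $A$, let $C_A(x)$ denote the expectation (1.1), and let

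$$V(A):=\inf_xC_A(x).$$

No terminal condition is built into the strategies. The fuel constraint is imposed by adding $\infty\,\delta_T$ to $A$, and a terminal penalty by adding $\xi\delta_T$.

#### 2.1.2. The clock

The process $K$ in (1.4) is nondecreasing and left-continuous, with values in $[0,\infty]$. Define

$$
\tau_m:=\sup\{t\le T:K_t\le m\},\qquad \zeta:=\sup_m\tau_m,\qquad D:=\{t:K_t<\infty\}=\bigcup_m[0,\tau_m].
$$

The $\tau_m$ and $\zeta$ are stopping times. The event that $K$ jumps to infinity is

$$\Gamma:=\{\zeta<T,\ K_\zeta<\infty\}.$$

Exactly one of three cases occurs. On $\{K_T<\infty\}$ we have $D=[0,T]$. On $\{K_\zeta=\infty\}$ we have $D=[0,\zeta)$. On $\Gamma$ we have $D=[0,\zeta]$.

#### 2.1.3. The log-Laplace equation

For bounded $B$ we consider nonnegative, adapted, càdlàg solutions of

$$
U_t=E\Big[B(t,T]-\frac1\beta\int_t^TU_s^q\,dK_s\,\Big|\,\mathcal F_t\Big],\qquad 0\le t\le T.\tag{2.1}
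$$

Call $B$ *tame* if it is bounded and carried by $[0,\tau_m]$ for some $m$. For every cost measure $A=\sum_kB^{(k)}$ there are tame measures increasing to $1_DA$, for instance $1_{[0,\tau_n]}\sum_{k\le n}B^{(k)}$. The following proposition is proved in Section 3.

**Proposition 2.1.** *For tame $B$, equation (2.1) has a unique solution $Y^B$. If $A$ is a cost measure and $B_n\uparrow1_DA$ are tame, then $Y^{B_n}$ increases to a process $Y^A$ with values in $[0,\infty]$. For each $t$, the variable $Y_t^A$ is a.s. independent of the choice of $(B_n)$.*

The candidates for the value and the minimizer are

$$
v(A):=E\big[A\{0\}+Y_0^A\big],\qquad x^A(t):=\exp\Big(-\int_0^t(Y_s^A)^\beta\,dK_s\Big).
$$

### 2.2. Statement of the main results

We begin with the case of a finite clock.

**Theorem 2.2.** *Suppose that $\int_0^T\eta_t^{-\beta}dt<\infty$ a.s. Then $V(A)=v(A)$ for every cost measure $A$. Whenever this value is finite, $x^A$ is a strategy and is the unique minimizer of $C_A$.*

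*Conversely, if $\int_0^T\eta_t^{-\beta}dt=\infty$ with positive probability, there is a bounded $A$ for which $C_A$ has no minimizer.*

A deterministic example of nonexistence was given by Ankirchner, Jeanblanc and Kruse (2014).

For general $\eta$ we must single out the scenarios in which a position held at a jump of $K$ cannot be continued at finite cost. For a strategy $y$ put

$$
R(y):=\int_\zeta^T|\dot y|^p\eta\,dt+\int_{(\zeta,T]}|y|^p\,dA.
$$

Let $\mathcal H$ be the family of events $F\in\mathcal F_\zeta$, $F\subset\Gamma$, such that $E[1_FR(y)]<\infty$ for some strategy $y$ with $y=1$ on $[0,\zeta]$. Let $\Gamma_A$ be the complement in $\Gamma$ of the essential union of $\mathcal H$, and define

$$
\widehat A:=A+\infty\cdot1_{\Gamma_A}\delta_\zeta .
$$

The next theorem is our main result.

**Theorem 2.3.** *For all $p>1$, all $\eta$ and all cost measures $A$, the following hold.*

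*(a) $V(A)=v(\widehat A)$.*

*(b) Suppose that this value is finite. Then $C_A$ has a minimizer if and only if $x^{\widehat A}(\zeta)=0$ a.s. on $\{A([0,T]\setminus D)>0\}$. In that case $x^{\widehat A}$ is the unique minimizer.*

*(c) Suppose that $v(A)<\infty$. Then $V(A)=v(A)$ if and only if $x^A(\zeta)=0$ a.s. on $\Gamma_A$.*

Under the fuel constraint, the condition in (b) simply says that $x^{\widehat A}(T)=0$ a.s.

**Remark 2.4.** The event $\Gamma_A$ is not given in closed form, but it is often null, and then $\widehat A=A$. This is clear if $K_t<\infty$ for all $t<T$. By Step 1 in Section 4.1, it also holds if some strategy of finite cost has no zero in $[0,T)$. In particular it holds if $E[\int_0^T\eta\,dt+\int(T-t)^pA(dt)]<\infty$.

There is also a formula that avoids $\Gamma_A$. The value $V(A)$ is the infimum of the numbers $v(A)$ computed for all coefficients $\eta'\ge\eta$ whose clock is a.s. finite. Indeed, each of these numbers is at least $V(A)$ by Theorem 2.2. Conversely, for a monotone strategy $x$ and $\delta>0$, take $\eta'=\eta+\delta|\dot x|^{1-p}$. Its clock is at most $\delta^{-\beta}$, and it raises the cost of $x$ by at most $\delta$.

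**Example 2.5 (The correction is necessary).** Let $T=2$, $A=\infty\,\delta_T$ and $t_k=1+2^{-k}$. Let $\xi_1,\xi_2,\dots$ be independent with $P[\xi_k>u]=1/(1+\log u)$ for $u\ge1$. Put $\eta_t=2^{-k(p-1)}\xi_k$ on $[t_k,t_{k-1})$ and $\eta_t=1$ elsewhere, and use the augmented filtration of $\eta$. Note that $\eta_t$ is a function of the càdlàg Markov process $(t,(t-1)^+\arctan\eta_t)$.

The interval $[t_k,t_{k-1})$ contributes $\xi_k^{-\beta}$ to $K$, and $\sum_k\xi_k^{-\beta}=\infty$ a.s. Hence $D=[0,1]$ and $v(A)=0$.

Now let $x$ have finite cost. Since $x(T)=0$, Hölder's inequality gives

$$
\int_{t_k}^T|\dot x|^p\eta\,dt\ \ge\ |x(t_k)|^p\Big(\sum_{j\le k}\xi_j^{-\beta}\Big)^{1-p}\ \ge\ |x(t_k)|^p\,k^{1-p}\min_{j\le k}\xi_j .
$$

By continuity, $x(t_k)$ is $\mathcal F_{t_k-}$-measurable and therefore independent of $\xi_1,\dots,\xi_k$. The minimum has infinite mean, so $x(t_k)=0$ for all $k$, and thus $x(1)=0$. It follows that $V(A)=1$, attained by $(1-t)^+$. So the problem has a unique minimizer, but neither $v(A)$ nor $x^A$ describes it.

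We turn to the connection with superprocesses. No Markov property is needed for it.

**Theorem 2.6.** *Let $p\ge2$ and let $\eta$ be arbitrary. On some probability space there are $[0,\infty]$-valued random variables $J_A$, indexed by all cost measures, such that*

$$
\mathbb E[e^{-J_A}]=e^{-v(A)},\qquad J_{\lambda A}=\lambda J_A\ \ (\lambda>0),\qquad J_{\sum_kA_k}=\sum_kJ_{A_k}\ \text{ a.s.}
$$

*In particular, $V(A)=-\log\mathbb E[e^{-J_{\widehat A}}]$. For $p<2$ no such family exists, even when $\eta\equiv1$.*

Now let $Z$ be a right Markov process with state space $S$, and let $\mathcal A$ be Dynkin's class of additive functionals, both as in Section 2.1 of Schied (2013). Let $\eta:S\to(0,\infty)$ be measurable, and take $\eta_t=\eta(Z_t)$ and the augmented filtration. Theorem 2.6, applied on $[r,T]$ under $P_{r,z}$, yields a law $\mathbb P_{r,\delta_z}$. We write $\langle f,X_t\rangle$ for $J_{f(Z_t)\delta_t}$. Part (a) below justifies this notation.

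**Corollary 2.7.** *Let $p\ge2$.*

*(a) For bounded members of $\mathcal A$ carried by $[0,T]$, the joint laws of the $J$-functionals are the limits, as $\varepsilon\downarrow0$, of those of the superprocesses with motion $Z$ and branching mechanism $\beta^{-1}(\eta\vee\varepsilon)^{-\beta}\xi^{1+\beta}$. Under (1.3) they coincide with those of Schied's superprocess.*

*(b) Let $A\in\mathcal A$ be carried by $[0,T]$, let $\varrho:S\to[0,\infty]$ be measurable, and put*

$$v_\varrho(r,z):=-\log\mathbb E_{r,\delta_z}\big[e^{-J_A-\langle\varrho,X_T\rangle}\big].$$

*Suppose that $\int_0^T\eta(Z_t)^{-\beta}dt<\infty$ $P_{0,z}$-a.s. Then $V(A+\varrho(Z_T)\delta_T)=v_\varrho(0,z)$. If this value is finite, the unique minimizer is $\exp\big(-\int_0^t(v_\varrho(s,Z_s)/\eta(Z_s))^\beta ds\big)$.*

For $\varrho\equiv\infty$ we recover (1.2). Condition (1.3) implies that $K_T<\infty$ a.s., and Schied's hypotheses imply that the value is finite. So the corollary contains his Theorems 2.7 and 2.8.

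The next result decides when the value is finite. For $F\in\mathcal F_T$ define

$$
\operatorname{Cap}(F):=\sup_M\frac{E[M_T]^p}{\big(E\int_0^TM_t^q\,dK_t\big)^{p-1}},
$$

where $M$ ranges over the nonzero, bounded, nonnegative martingales with $M_T=0$ off $F$, and $\sup\emptyset=0$.

**Theorem 2.8.** *For all $p>1$ and all $\eta$ we have $v(\infty1_F\delta_T)=\operatorname{Cap}(F)$. For every cost measure $A$,*

$$
\operatorname{Cap}(F)\le v(A+\infty1_F\delta_T)\le\operatorname{Cap}(F)+E\big[A[0,T]\big].
$$

Thus, if $K_T<\infty$ a.s. and $A$ is integrable, the problem with fuel constraint has a minimizer of finite cost if and only if $\operatorname{Cap}(\Omega)<\infty$. For $p\ge2$, the extinction probability $\mathbb P[J_{\delta_T}=0]$ equals $e^{-\operatorname{Cap}(\Omega)}$. For quadratic branching and Brownian motion, related variational problems on path space were solved by Le Gall (1994).

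**Example 2.9 (Diffusions without growth conditions).** Let $Z$ be a nonexplosive diffusion in $\mathbb R^d$ with locally bounded coefficients and $Z_0=z$. Let $\eta$, $1/\eta$ and $a\ge0$ be locally bounded Borel functions, and take $\eta_t=\eta(Z_t)$ and $A=a(Z_t)\,dt+\infty\,\delta_T$. Then $K_T<\infty$. We show that $V(A)<\infty$, so that $x^A$ is the unique minimizer. We use a Keller–Osserman barrier, as Kruse and Popier (2016) do for exit times.

Let $G_t=T-t-|Z_t-z|^2$, and let $\tau\le T$ be its first zero. By Itô's formula, the drift of $G^{2-2p}$ is at most $cG^{-2p}$ before $\tau$, for some constant $c$. Put $x(t)=\exp(-\kappa\int_0^tG_s^{-2}ds)$ with $\kappa=(c+1)/p$. Then

$$x(t)^pG_t^{2-2p}+\int_0^tx(s)^pG_s^{-2p}ds$$

is a nonnegative local supermartingale on $[0,\tau)$. Its paths are bounded, so $x(\tau-)=0$. Moreover $E\int_0^\tau|\dot x|^pdt\le\kappa^pT^{2-2p}$. Since $\eta(Z)$ and $a(Z)$ are bounded before $\tau$, the strategy $x$, extended by zero, has finite cost.

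This covers, for instance, Brownian motion with $\eta(z)=\exp(z^4\sin z)$. In that case neither $\eta_t$ nor $1/\eta_t$ has a finite moment of any positive order for $t>0$.

Finally, $Y^A$ solves the singular equation (1.4) for as long as the optimal position is open.

**Proposition 2.10.** *Suppose that $K_T<\infty$ a.s. and $v(A)<\infty$. Let $\sigma=\inf\{t:x^A(t)=0\}$, and let $\sigma_\varepsilon=T\wedge\inf\{t:x^A(t)\le\varepsilon\}$ for $0<\varepsilon<1$. Then*

$$N_t:=Y_t^A+A[0,t]-\frac1\beta\int_0^t(Y_s^A)^q\,dK_s,$$

*stopped at $\sigma_\varepsilon$, is a càdlàg martingale. Moreover, $Y_t^A\to\infty$ as $t\uparrow\sigma$, a.s. on $\{\sigma\le T\}$.*

## 3. Auxiliary results on the log-Laplace equation

We use three elementary facts about strategies.

First, if $x$ is a strategy, then $\underline x(t)=(\min_{s\le t}x(s))^+$ is a monotone strategy with $\underline x\le|x|$ and $|\dot{\underline x}|\le|\dot x|$ a.e. Hence all infima may be taken over monotone strategies, as in Schied (2013) and Ankirchner, Jeanblanc and Kruse (2014).

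Second, the minimum of two monotone strategies $x$ and $y$ is monotone, and a.e. its derivative equals $\dot x$ or $\dot y$. Therefore

$$
C_{A+A'}(x\wedge y)\le C_A(x)+C_{A'}(y).\tag{3.1}
$$

Third, a monotone strategy of finite cost has $\dot x=0$ a.e. on $\{\eta=\infty\}$. With $\alpha:=|\dot x|\eta^\beta$ we then have

$$dx=-\alpha\,dK\qquad\text{and}\qquad|\dot x|^p\eta\,dt=\alpha^p\,dK.$$

### 3.1. Bounded cost measures

**Lemma 3.1.** *Let $B$ be bounded and carried by $[0,\tau_m]$. Then (2.1) has a unique solution $Y^B$, which is bounded and vanishes on $[\tau_m,T]$. If $H$ is also tame, then*

$$
Y_t^{B+H}-Y_t^B=E\Big[\int_{(t,T]}e^{-\int_t^sc\,dK}H(ds)\,\Big|\,\mathcal F_t\Big],\qquad
c:=p\int_0^1\big(\theta Y^{B+H}+(1-\theta)Y^B\big)^\beta d\theta.\tag{3.2}
$$

*In particular, $Y^{B+H}\ge Y^B$.*

*Proof.* Let $B[0,T]\le b$. Any solution satisfies $0\le U_t\le E[B(t,T]\mid\mathcal F_t]$, so it is bounded by $b$ and vanishes on $[\tau_m,T]$. The same is true if $K$ is stopped at $\tau_m$. We may therefore assume that $K$ is continuous and bounded.

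Replace $u^q/\beta$ by $f(u)=(u^+\wedge b)^q/\beta$, which has some Lipschitz constant $L>0$. The right-hand side of (2.1) then defines a contraction on the bounded, adapted, càdlàg processes with the norm $\|\sup_te^{2LK_t}|U_t|\|_\infty$. This follows from $\int_t^Te^{-2LK}dK\le e^{-2LK_t}/(2L)$. Let $U$ be the fixed point. Clearly $U\le b$.

Suppose that $W$ is bounded, $c\ge0$ is bounded, and $W_t=E[H(t,T]-\int_t^TcW\,dK\mid\mathcal F_t]$. Integration by parts for $e^{-\int_0^tc\,dK}W_t$ gives

$$W_t=E\Big[\int_{(t,T]}e^{-\int_t^sc\,dK}H(ds)\,\Big|\,\mathcal F_t\Big].$$

Taking $W=U$, $H=B$ and $c=1_{\{U>0\}}f(U)/U$ shows that $U\ge0$. This proves existence and uniqueness. Taking $W=Y^{B+H}-Y^B$ and using $q/\beta=p$ gives (3.2). ∎

The next lemma is the verification argument of Schied (2013).

**Lemma 3.2.** *Let $B$ be bounded, and let $U$ solve (2.1) with $\int_0^TU^\beta dK<\infty$ a.s. Then $x_U:=\exp(-\int_0^\cdot U^\beta dK)$ minimizes $C_B$, and $C_B(x_U)=E[B\{0\}+U_0]$.*

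*Proof.* By (2.1), $U$ is bounded, $U_T=0$ and $E\int_0^TU^qdK<\infty$. Hence $N_t=U_t+B[0,t]-\frac1\beta\int_0^tU^qdK$ is a martingale with integrable supremum.

Let $x$ be monotone with finite cost. Integration by parts for $x^pU$ yields

$$
\int_0^T\alpha^pdK+\int_{[0,T]}x^pdB=B\{0\}+U_0+\int_{(0,T]}x^pdN+\int_0^T\phi(\alpha,xU^\beta)\,dK,
$$

where $\phi(a,c)=a^p-pac^{p-1}+(p-1)c^p$. The stochastic integral has mean zero. By Young's inequality, $\phi\ge0$, with equality when $a=c$. The strategy $x_U$ has $\alpha=x_UU^\beta$, and its cost is finite because $\alpha^p\le U^q$. The claim follows. ∎

### 3.2. The monotone limit

The following proposition replaces all estimates on the blow-up of $Y$.

**Proposition 3.3.** *Let $A$ be a cost measure, let $B_n\uparrow1_DA$ be tame, and put $Y=\sup_nY^{B_n}$. Then*

$$
\inf_xC_{1_DA}(x)=E[A\{0\}+Y_0].\tag{3.3}
$$

*If this value is finite, then $x^*=\exp(-\int_0^\cdot Y^\beta dK)$ is a monotone strategy, is constant on $[\zeta,T]$, and is the unique minimizer of $C_{1_DA}$.*

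*Proof.* Denote the right-hand side of (3.3) by $v$. Put $x_n=\exp(-\int_0^\cdot(Y^{B_n})^\beta dK)$ and $\alpha_n=x_n(Y^{B_n})^\beta$. By Lemmas 3.1 and 3.2,

$$\min C_{B_n}=C_{B_n}(x_n)\uparrow v.$$

Since $C_{1_DA}\ge C_{B_n}$, we get "$\ge$" in (3.3). So assume that $v<\infty$.

By monotone convergence, $x_n\downarrow x^*$ pointwise and $x^*$ is left-continuous. It is constant on $[\zeta,T]$ because $Y$ vanishes there. By Fatou's lemma,

$$L:=\liminf_n\int_0^T\alpha_n^p\,dK<\infty\quad\text{a.s.}$$

For $s<t<\zeta$, Hölder's inequality applied to $x_n(s)-x_n(t)=\int_s^t\alpha_n\,dK$ gives

$$
0\le x^*(s)-x^*(t)\le L^{1/p}(K_t-K_s)^{1/q}.
$$

Thus $x^*$ is right-continuous on $[0,\zeta)$, and hence continuous on $[0,T]$.

By its definition, $x^*$ is absolutely continuous on every compact interval on which it is positive. Being continuous and monotone, it is absolutely continuous on $[0,T]$. It satisfies $dx^*=-\alpha\,dK$ with $\alpha=x^*Y^\beta$. We have $\alpha_n\to\alpha$ where $x^*>0$, and $\alpha=0$ elsewhere. So Fatou's lemma gives, for each $k$,

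$$
C_{B_k}(x^*)\le\liminf_nC_{B_k}(x_n)\le\liminf_nC_{B_n}(x_n)=v.
$$

Letting $k\to\infty$ yields $C_{1_DA}(x^*)\le v$. Uniqueness follows from the strict convexity of $|\cdot|^p$ and from $\eta>0$. ∎

*Proof of Proposition 2.1.* Only independence of the sequence $(B_n)$ remains to be shown. Fix $t<T$. On $\{K_t=\infty\}$ we have $Y_t=0$.

Let $F\in\mathcal F_t$ satisfy $F\subset\{K_t<\infty\}$ and $P[F]>0$. Consider the *restarted problem* on $[t,T]$ under $P[\,\cdot\mid F]$, with cost measure $1_{(t,T]}A$ and clock $K-K_t$. The measures $1_{(t,T]}B_n$ are tame for this problem, and the corresponding solutions of (2.1) are the restrictions of the $Y^{B_n}$. Hence $E[Y_t\mid F]$ equals the infimum (3.3) for the restarted problem. This infimum does not involve $(B_n)$, and $F$ is arbitrary. ∎

**Lemma 3.4.** *The functional $v$ is monotone and subadditive, and $v(A)\le E[A[0,T]]$. If $A_n$ are the partial sums of a series of cost measures with sum $A$, then $v(A_n)\uparrow v(A)$, and $Y_t^{A_n}\uparrow Y_t^A$ a.s. for each $t$.*

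*Proof.* The first sentence follows from (3.3), from (3.1), and from the choice $x\equiv1$. For the second, a diagonal choice gives tame $B_n\le A_n$ with $B_n\uparrow1_DA$. Then $v(B_n)\le v(A_n)\le v(A)$ and $v(B_n)\uparrow v(A)$. The same argument in the restarted problems gives the claim for $Y_t$. ∎

### 3.3. Complete monotonicity

For a real function $f$ on an abelian semigroup, put $\nabla_hf=f-f(\cdot+h)$. The function $f$ is *completely monotone* if $\nabla_{h_1}\cdots\nabla_{h_i}f\ge0$ for all $i\ge0$ and all $h_1,\dots,h_i$.

**Proposition 3.5.** *If $p\ge2$, then $A\mapsto e^{-v(A)}$ is completely monotone on the semigroup of cost measures.*

*Proof.* Each of the required inequalities involves sums of finitely many cost measures. Sums of approximating tame sequences approximate the corresponding sums. So it suffices to fix tame $B_1,\dots,B_d$ and to consider $\lambda\mapsto v(\lambda\cdot B)$ on $\mathbb N_0^d$, where $\lambda\cdot B=\sum_i\lambda_iB_i$.

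Let $\mathcal M_j$ be the class of functions on $\mathbb N_0^d$ that satisfy the defining inequalities for $0\le i\le j$. Let $\mathcal N_0=\mathcal M_0$, and for $j\ge1$ let $\mathcal N_j$ be the class of $f\ge0$ with $-\nabla_hf\in\mathcal M_{j-1}$ for all $h$. These classes are convex cones that decrease in $j$. They are stable under translations and under finite-valued mixtures. The class $\mathcal M_j$ is also stable under products, because

$$\nabla_h(fg)=g\,\nabla_hf+f(\cdot+h)\,\nabla_hg.$$

We claim that

$$
f\in\mathcal N_j\quad\Longrightarrow\quad e^{-f}\in\mathcal M_j\ \text{ and }\ f^\beta\in\mathcal N_j.\tag{3.4}
$$

The first assertion follows by induction on $j$ from

$$
\nabla_he^{-f}=(-\nabla_hf)\int_0^1e^{-\theta f(\cdot+h)-(1-\theta)f}\,d\theta .
$$

It implies that $1-e^{-uf}\in\mathcal N_j$ for $u>0$. The second assertion is trivial for $\beta=1$. For $\beta<1$ it follows from $f^\beta=c_\beta\int_0^\infty(1-e^{-uf})u^{-1-\beta}du$, where $c_\beta>0$.

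We now show by induction on $j$ that, a.s. for all $t$, the function $\lambda\mapsto Y_t^{\lambda\cdot B}$ belongs to $\mathcal N_j$. This is clear for $j=0$. Assume it for $j$, fix $h$, and apply (3.2) to $\lambda\cdot B$ and $H=h\cdot B$. By (3.4), the coefficient $c$ belongs to $\mathcal N_j$ as a function of $\lambda$. Hence $\exp(-\int_t^sc\,dK)$ belongs to $\mathcal M_j$, and so does $-\nabla_hY_t^{\lambda\cdot B}$. Only countably many inequalities between càdlàg processes are involved, so they hold for all $t$ outside one null set. This completes the induction.

Consequently $\lambda\mapsto v(\lambda\cdot B)$ belongs to every $\mathcal N_j$, and (3.4) gives the result. ∎

## 4. Proofs of the main results

### 4.1. Proofs of Theorems 2.3 and 2.2

*Proof of Theorem 2.3.* **Step 1: the lower bound.** Let $x$ have finite cost, and put $F_k=\Gamma\cap\{|x(\zeta)|>1/k\}$. Define $y(t)=x(t\vee\zeta)/x(\zeta)$ on $F_k$ and $y\equiv1$ elsewhere. This strategy shows that $F_k\in\mathcal H$. Hence $x(\zeta)=0$ a.s. on $\Gamma_A$. By Proposition 3.3, every strategy therefore satisfies

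$$
C_A(x)=C_{\widehat A}(x)\ge C_{1_D\widehat A}(x)\ge v(\widehat A).\tag{4.1}
$$

**Step 2: a finite cost after a jump can be made arbitrarily small.** Let $F\in\mathcal H$, and let $y$ be as in the definition of $\mathcal H$. We may take $y$ monotone. For $\kappa>0$ and $j\in\mathbb N$ put

$$
w_j(t)=\Big(1-\kappa\int_\zeta^{t\vee\zeta}(\eta_s^{-\beta}\wedge j)\,ds\Big)^+ .
$$

Then $|\dot w_j|^{p-1}\eta\le\kappa^{p-1}$, so $\int_0^T|\dot w_j|^p\eta\,dt\le\kappa^{p-1}$. Consequently

$$
R(y\wedge w_j)\le\kappa^{p-1}+\int_\zeta^T1_{\{w_j>0\}}|\dot y|^p\eta\,dt+\int_{(\zeta,T]}1_{\{w_j>0\}}\,y^p\,dA .
$$

On $\Gamma$ we have $\int_\zeta^t\eta^{-\beta}ds=\infty$ for every $t>\zeta$. For each such $t$, therefore, $w_j(t)=0$ for all large $j$. Dominated convergence gives

$$\limsup_jE[1_FR(y\wedge w_j)]\le\kappa^{p-1},$$

and $\kappa$ is arbitrary.

**Step 3: the upper bound.** Suppose that $v(\widehat A)<\infty$, and put $x=x^{\widehat A}$. By Proposition 3.3, $x$ is constant on $[\zeta,T]$ and $C_{1_D\widehat A}(x)=v(\widehat A)$. Since $\zeta\in D$ on $\Gamma$, it follows that $x(\zeta)=0$ a.s. on $\Gamma_A$.

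The family $\mathcal H$ is stable under passing to $\mathcal F_\zeta$-measurable subsets. So $\Gamma\setminus\Gamma_A$ is a.s. a disjoint union of events $F_k\in\mathcal H$, $k\ge1$. Fix $\delta>0$. By Step 2 there are monotone strategies $y_k$, equal to $1$ on $[0,\zeta]$, with $E[1_{F_k}R(y_k)]\le2^{-k}\delta$. Let $\bar y=y_k$ on $F_k$ and $\bar y\equiv1$ elsewhere. This is again a strategy.

Next let $g_m(t)=(1-K_{t\wedge\zeta}/m)^+$. This is a monotone strategy with $\int_0^T|\dot g_m|^p\eta\,dt\le m^{1-p}$. On $\{K_\zeta=\infty\}$ it vanishes outside $D$.

Consider $x'=(x\bar y)\wedge g_m$. On $D$ we have $x'\le x$. Outside $D$, the strategy $x'$ vanishes on $\{K_\zeta=\infty\}$ and on $\Gamma_A$, and it is at most $y_k$ on $F_k$. The derivative of $x\bar y$ equals $\dot x$ before $\zeta$ and $x(\zeta)\dot{\bar y}$ after $\zeta$. Hence

$$
C_A(x')\le C_{1_DA}(x)+\delta+m^{1-p}=v(\widehat A)+\delta+m^{1-p}.
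$$

Together with (4.1), this proves (a).

**Step 4: minimizers.** By (a) and (4.1), any minimizer of $C_A$ also minimizes $C_{1_D\widehat A}$. So it equals $x^{\widehat A}$. Since this strategy is constant on $[\zeta,T]$,

$$
C_A(x^{\widehat A})=v(\widehat A)+E\big[x^{\widehat A}(\zeta)^p\,A([0,T]\setminus D)\big].
$$

This proves (b).

If $x^A(\zeta)=0$ a.s. on $\Gamma_A$, then $v(\widehat A)\le C_{1_D\widehat A}(x^A)=v(A)\le v(\widehat A)$. Conversely, if $v(\widehat A)=v(A)<\infty$, then $x^{\widehat A}$ minimizes $C_{1_DA}$. Hence $x^A=x^{\widehat A}$, which vanishes at $\zeta$ on $\Gamma_A$. This proves (c). ∎

For bounded $B$ the constant strategy has finite cost. By Step 1, $\Gamma_B$ is then null, and so

$$
V(B)=v(B)\qquad\text{for bounded }B.\tag{4.2}
$$

*Proof of Theorem 2.2.* If $K_T<\infty$ a.s., then $D=[0,T]$, and the assertion is Proposition 3.3.

Otherwise take $A=1_{\{K_T=\infty\}}\delta_T$. Then $1_DA=0$, so $V(A)=0$ by (4.2). A strategy of zero cost must be constant, but the constant strategy costs $P[K_T=\infty]>0$. ∎

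### 4.2. Proofs of Theorem 2.6 and Corollary 2.7

We use Theorem 4.6.5 of Berg, Christensen and Ressel (1984). It states that a completely monotone function $\Phi$ on an abelian semigroup with neutral element $0$, with $\Phi(0)=1$, has the form

$$\Phi(s)=\int\rho(s)\,\mathbb P(d\rho).$$

Here $\mathbb P$ is a Radon probability measure on the set of $[0,1]$-valued functions $\rho$ with $\rho(0)=1$ and $\rho(s+s')=\rho(s)\rho(s')$. Harmonic analysis on semigroups was used to construct superprocesses by Fitzsimmons (1988).

*Proof of Theorem 2.6.* By Proposition 3.5, we can apply this theorem to $\Phi=e^{-v}$. Put $J_A(\rho)=-\log\rho(A)$. Then $\mathbb E[e^{-J_A}]=e^{-v(A)}$, and $J$ is finitely additive. Additivity gives $J_{\lambda A}=\lambda J_A$ for rational $\lambda>0$, and monotonicity in $\lambda$ extends this to all $\lambda>0$.

If $A=\sum_kA_k$, then $\sum_kJ_{A_k}\le J_A$. By Lemma 3.4, the variables $e^{-\sum_kJ_{A_k}}$ and $e^{-J_A}$ have the same mean. So they agree a.s.

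For $p<2$ the obstruction is the classical one. Let $\eta\equiv1$. Solving (2.1) and using $\beta>1$ gives

$$v(\lambda\delta_T)=\lambda(1+T\lambda^\beta)^{-1/\beta}=\lambda+o(\lambda^2)\qquad\text{as }\lambda\downarrow0.$$

A variable $J\ge0$ with $\mathbb E[e^{-\lambda J}]=e^{-v(\lambda\delta_T)}$ would have mean $1$ and variance $0$. Then $v(\lambda\delta_T)=\lambda$ for all $\lambda$, which is false. ∎

In the next lemma, a superscript $\varepsilon$ means that $\eta$ is replaced by $\eta\vee\varepsilon$. For this coefficient every bounded measure is tame.

**Lemma 4.1.** *Let $B$ be bounded, and let $\varepsilon\downarrow0$ along a sequence. Then $v^\varepsilon(B)\downarrow v(B)$. For each $t$, we have $Y_t^{B,\varepsilon}\downarrow Y_t^B$ a.s. on $\{K_t<\infty\}$.*

*Proof.* Clearly $V^\varepsilon(B)$ decreases and is at least $V(B)$. For a monotone strategy $x$ of finite cost, put $x_n(t)=1-\int_0^t(|\dot x|\wedge n)\,ds$. Then

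$$C_B^\varepsilon(x_n)\le C_B(x_n)+\varepsilon n^pT,$$

and $C_B(x_n)\to C_B(x)$ by dominated convergence. So $V^\varepsilon(B)\downarrow V(B)$, and (4.2) gives the first claim. Applying it to the restarted problems gives the second. ∎

*Proof of Corollary 2.7.* We use Theorems 1.1 and 1.2 of Dynkin (1991), in the form recalled in Section 2.1 of Schied (2013). Let $a>0$ be bounded and measurable, and let $B\in\mathcal A$ be bounded and carried by $[0,T]$. The superprocess with mechanism $a(z)\xi^{1+\beta}$ has $J$-functionals that are linear in $B$, and $u(r,z)=-\log\mathbb E_{r,\delta_z}[e^{-J_B}]$ is a nonnegative solution of

$$
u(r,z)=E_{r,z}\Big[B[r,T]-\int_r^Ta(Z_s)\,u(s,Z_s)^q\,ds\Big].\tag{4.3}
$$

Under (1.3), the same holds for Schied's superprocess with $a=\beta^{-1}\eta^{-\beta}$, by his Proposition 2.5.

Given such a $u$, let $U$ be the càdlàg version of

$$E\Big[B(t,T]-\int_t^Ta(Z_s)u(s,Z_s)^qds\,\Big|\,\mathcal F_t\Big].$$

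By the Markov property, $U_t+B\{t\}=u(t,Z_t)$ a.s. for each $t$. Since $B$ has at most countably many atoms, $U_t=u(t,Z_t)$ for a.e. $t$, a.s. Hence $U\ge0$ by right-continuity, and $U$ solves (2.1) for the clock $\beta\int_0^\cdot a(Z_s)\,ds$.

Take $a=\beta^{-1}(\eta\vee\varepsilon)^{-\beta}$, and call the solution $u_B^\varepsilon$. By Lemma 3.1,

$$
Y_t^{B,\varepsilon}=u_B^\varepsilon(t,Z_t)\quad\text{for a.e. }t,\ \text{a.s.},\tag{4.4}
$$

and $u_B^\varepsilon(r,z)$ is the number $v^\varepsilon(B)$ computed on $[r,T]$ under $P_{r,z}$. Lemma 4.1, applied to $B=\sum_i\lambda_iB_i$, now gives convergence of the joint Laplace transforms. This is the first claim in (a).

Under (1.3), $\eta(Z_t)$ dominates a multiple of the strictly positive, right-continuous martingale $E_{t,Z_t}[\eta(Z_T)]$. Its paths are therefore bounded away from zero, and $K_T<\infty$ a.s. So Lemma 3.2 applies to the process $U$ obtained from Schied's solution of (4.3). With (4.2), it gives $u(r,z)=V(B)=v(B)$. This is the second claim in (a).

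For (b), recall that by the definition of $\mathcal A$ there are bounded $A_n\in\mathcal A$ increasing to $A$. Put $B_n=A_n+(\varrho(Z_T)\wedge n)\delta_T$ and $A'=A+\varrho(Z_T)\delta_T$. By Theorem 2.6 and Lemmas 4.1 and 3.4,

$$v_\varrho(r,z)=\lim_n\lim_\varepsilon u^\varepsilon_{B_n}(r,z)\qquad\text{for all } r<T \text{ and } z\in S.$$

In particular $v_\varrho$ is measurable. The same two lemmas and (4.4) give $Y_t^{A'}=v_\varrho(t,Z_t)$ for a.e. $t$, $P_{0,z}$-a.s. Since also $v(A')=v_\varrho(0,z)$, Theorem 2.2 completes the proof. ∎

### 4.3. Proof of Theorem 2.8

Put $H=\infty1_F\delta_T$. We first show that $\operatorname{Cap}(F)\le v(H)$, and we may assume that $v(H)<\infty$. Then $x=x^H$ vanishes at $T$ on $F\cap\{K_T<\infty\}$.

Let $M$ be as in the definition of the capacity, with $E\int_0^TM^qdK<\infty$. On $\{M_T>0\}$ the paths of $M$ are bounded away from zero. On this event, therefore, $K_T<\infty$ and $x(T)=0$ a.s. By Hölder's inequality,

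$$
E[M_T]=E\Big[M_T\int_0^T\alpha\,dK\Big]=E\int_0^TM_t\alpha_t\,dK_t\le v(H)^{1/p}\Big(E\int_0^TM^q\,dK\Big)^{1/q}.
$$

Raising this to the power $p$ gives $\operatorname{Cap}(F)\le v(H)$.

For the converse, let $\xi=n1_{F\cap\{K_T\le n\}}$ and $B_n=\xi\delta_T$. These measures are tame and increase to $1_DH$. Put $x=x^{B_n}$ and

$$M_t=x(t)^{p-1}\big(Y_t^{B_n}+\xi1_{\{t=T\}}\big).$$

Since $p-1=1/\beta$, integration by parts shows that $M$ is a bounded martingale. It is the martingale in the maximum principle of Ankirchner, Jeanblanc and Kruse (2014). It vanishes at $T$ off $F$, and $E[M_T]=v(B_n)$. Moreover $M^q=\alpha^p$ on $[0,T)$, so

$$E\int_0^TM^qdK\le C_{B_n}(x)=v(B_n).$$

Hence $\operatorname{Cap}(F)\ge v(B_n)$, and $v(B_n)\uparrow v(H)$. The bounds for $v(A+H)$ follow from Lemma 3.4. ∎

### 4.4. Proof of Proposition 2.10

Write $Y=Y^A$. Since $x^A\ge\varepsilon$ on $[0,\sigma_\varepsilon]$,

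$$
\varepsilon^p\,E\Big[\int_0^{\sigma_\varepsilon}Y^q\,dK+A[0,\sigma_\varepsilon]\Big]\le C_A(x^A)<\infty .
$$

Let $N^n$ be the martingales defined like $N$ from the tame measures $B_n\uparrow A$. They satisfy $E[N^n_{\sigma_\varepsilon}]=v(B_n)\le v(A)$. By monotone convergence, $Y_{\sigma_\varepsilon}$ is integrable and $N^n_{\sigma_\varepsilon}\to N_{\sigma_\varepsilon}$ in $L^1$. By Doob's inequality, a subsequence of the stopped martingales converges uniformly a.s. This proves the first claim.

For the second claim we use a bounded transform of $Y$, an idea of Popier (2016). The function $\Psi(y)=1-(1+y)^{-\beta}$ is increasing and concave, and $\Psi'(y)y^q/\beta\le1$. By Itô's formula, $\Psi(Y)-K$ stopped at $\sigma_\varepsilon\wedge\tau_m$ is a supermartingale with values in $[-m,1]$.

The upcrossing inequality for these supermartingales is uniform in $\varepsilon$, and $\tau_m=T$ for all large $m$ a.s. Hence, a.s. on $\{\sigma\le T\}$, the process $Y_t$ has a limit in $[0,\infty]$ as $t\uparrow\sigma$. The integral $\int_0^tY^\beta dK$ is finite for $t<\sigma$ and infinite for $t=\sigma$, while $K_T<\infty$. So the limit is $\infty$. ∎
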